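\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{qu}[thm]{Question}
\numberwithin{equation}{section}

\title{Alternating knots with prescribed zeros\\ of the Alexander polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

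\begin{document}
\maketitle

\begin{abstract}
We determine the zeros of the Alexander polynomials of alternating knots and links.
An integer polynomial $f$ with $f(0)\ne0$ divides the Alexander polynomial of an alternating knot if and only if $f(1)=\pm1$ and $f$ has no negative real zero.
If $f$ is real stable, circular stable or bi-stable, the knot can be chosen with the same stability.
We also settle the fibred case.
It follows that the zeros of the Alexander polynomials of fibred alternating knots are dense in the complex plane, so no bound of the kind conjectured by Hoste exists.
\end{abstract}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Let $\Delta_L(t)\in\ZZ[t]$ be the one-variable Alexander polynomial of an oriented knot or link $L$ in $S^3$, normalized to have a non-zero constant term.
Following Hirasawa and Murasugi \cite{HM}, we call a real polynomial \emph{real stable} if all its zeros are real, \emph{circular stable} (or \emph{$c$-stable}) if they all lie on the unit circle, and \emph{bi-stable} if each of them is real or lies on the unit circle.
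These words are applied to $L$ when they apply to $\Delta_L$.

If $K$ is an alternating knot, the coefficients of $\Delta_K$ alternate in sign \cite{Cr,Mu1}, so $\Delta_K$ has no negative zero.
In 2002 Hoste conjectured much more, namely that every zero $\alpha$ satisfies $\re\alpha>-1$.
With this motivation, Hirasawa and Murasugi gave general constructions of real stable, $c$-stable and bi-stable knots \cite[Theorems 7.1, 12.9 and 13.1]{HM}, and showed that the zeros of real stable alternating knots can be arbitrarily large.
Their constructions place the zeros on a line or a circle, but do not tell us which numbers occur.
Further real stable fibred links were studied by Hironaka and Liechti \cite{HL}.

Hoste's conjecture is true in genus at most four \cite{St}, and for $2$-bridge knots by a theorem of Ishikawa \cite{Is1}, which improves the bound of \cite{LM}.
It is false in general: counterexamples were found by Hirasawa, Ishikawa and Suzuki \cite{HIS}, and Ishikawa \cite{Is2} obtained infinitely many among Montesinos knots.
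On the other hand, he announced the bound $\re\alpha>-2$ for all alternating Montesinos links \cite{Is3}.
We know of no earlier work that decides whether the real parts are bounded below for all alternating knots.

In this paper we show that the two classical restrictions on the zeros are the only ones, and that this remains so within each of the three kinds of stability.

\begin{thm}\label{main}
Let $f\in\ZZ[t]$ be non-constant, with $f(0)\neq0$.
Then $f$ divides the Alexander polynomial of an alternating knot if and only if $f(1)=\pm1$ and $f$ has no negative real zero.

When these conditions hold, $f$ divides $\Delta_K$ for infinitely many hyperbolic alternating knots $K$, and these knots can be chosen to be
\begin{enumerate}
\item[(1)] real stable and arborescent, if $f$ is real stable;
\item[(2)] special alternating, and hence $c$-stable, if $f$ is $c$-stable;
\item[(3)] bi-stable, if $f$ is bi-stable;
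\item[(4)] fibred, if the leading coefficient and the constant term of $f$ are $\pm1$.
\end{enumerate}
Moreover, (4) can be achieved together with (1), or together with (3).
\end{thm}

In each of (1)--(4), the hypothesis on $f$ is plainly necessary.
Applying the theorem to a minimal polynomial, we obtain a description of the set of zeros.

\begin{cor}\label{numbers}
A complex number $\alpha\ne0,1$ is a zero of the Alexander polynomial of an alternating knot if and only if $1/(\alpha-1)$ is an algebraic integer and no conjugate of $\alpha$ is a negative real number.
\end{cor}

\begin{cor}\label{dense}
The zeros of the Alexander polynomials of fibred hyperbolic alternating knots are dense in $\CC$.
\end{cor}

Thus the half-plane $\re t<-1$ in Hoste's conjecture cannot be replaced by any non-empty open set.
For links the condition $f(1)=\pm1$ disappears (Theorem \ref{links}).
Our results concern the divisors of Alexander polynomials. They do not characterize the polynomials themselves, and they do not decide Fox's trapezoidal conjecture.

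The proof evaluates Conway's fractions of tangles \cite{Co} at an algebraic number, and shows that the resulting additive semigroup is a group.
This strategy comes from Salez's proof that every totally real algebraic integer is an eigenvalue of a tree \cite{Sa}.
Applied to plumbings of Hopf bands along trees, his theorem gives real stable fibred \emph{links} with prescribed zeros, and it is the closest antecedent of Theorem \ref{main}\,(1).
Series and parallel connections were also used by Sokal \cite{So} to prove the density of chromatic roots.
The new ingredients here are a ladder-shaped tangle that reaches the non-real zeros, a convexity argument that treats the conjugates one at a time, and the control of the number of components.

The plan is as follows.
Section 1 fixes notation for tangles.
In Section 2 we introduce a class of tangles for each kind of stability, and in Section 3 we compute the fraction of the ladder.
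The group property is proved in Section 4.
Section 5 contains the proof of Theorem \ref{main} and its version for links.
In Section 6 we prove Corollary \ref{dense} and give examples and questions.

\section{Preliminaries}

\subsection{Alternating links}

Let $\nabla_L(z)$ be the Conway polynomial. Throughout the paper,
\[
t=s^2,\qquad z=s-s^{-1},\qquad x=-z^2=2-t-t^{-1},
\]
so that $\Delta_L(t)$ and $\nabla_L(z)$ agree up to a factor $\pm s^k$. We have
\begin{equation}\label{ranges}
t>0\iff x\le0,\qquad |t|=1\iff 0\le x\le4,\qquad t<0\iff x\ge4 .
\end{equation}
Recall that $\nabla_L(0)$ is $1$ for a knot and $0$ for a link with several components.
The polynomial $\nabla_L$ is even or odd according as the number of components is odd or even.
It is unchanged when all orientations are reversed, and the mirror image of $L$ has polynomial $\nabla_L(-z)$.
We use the following known results.

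\begin{thm}\label{known}
Let $L$ have a connected alternating diagram.
\begin{enumerate}
\item[(1)] {\rm\cite{Cr,Mu1}} $\Delta_L\neq0$, and the non-zero coefficients of $\Delta_L(-t)$ have the same sign. In particular $L$ is non-split and $\Delta_L$ has no negative zero.
\item[(2)] {\rm\cite{Mu2}} If $L$ is a knot and $\Delta_L$ has leading coefficient $\pm1$, then $L$ is fibred.
\item[(3)] {\rm\cite{Me}} If $L$ is a knot and the diagram is reduced and prime, then $L$ is hyperbolic or a torus knot.
\item[(4)] {\rm(See \cite[Proposition 12.10]{HM}.)} If all crossings have the same sign, then $L$ is special alternating and $c$-stable.
\end{enumerate}
\end{thm}

\subsection{Alternating tangles}

A \emph{network} is a plane graph in a square, with one distinguished vertex on the top side and one on the bottom side, called the \emph{poles}.
We require that adding an edge between the poles, outside the square, gives a non-separable graph (connected, without loops or cut vertices).
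The medial diagram of a network has one crossing for each edge, and four ends NW, NE, SW, SE.
Shade the regions that contain vertices, and give all crossings the same type with respect to the shading. The diagram is then alternating.

\begin{dfn}
A \emph{tangle} is such a diagram, with an orientation that enters at NW and SE and leaves at NE and SW.
The \emph{clasp} $H$ is the tangle whose network consists of two edges joining the poles.
We fix the type of the crossings once and for all, so that the crossings of $H$ are positive.
\end{dfn}

The \emph{sum} $T+U$ is obtained by placing $U$ to the right of $T$; the networks are connected in parallel.
We write $nT$ for the sum of $n$ copies of $T$.
The \emph{dual} $T^*$ is obtained by reflecting the diagram in the NW--SE diagonal, keeping the over/under information.
Its network is the planar dual of that of $T$.
The reflection and the exchange of shading each reverse the type of a crossing, so $T^*$ is again a tangle.
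Its crossings have the opposite signs to those of $T$, and $T^{**}=T$.

The closure $N(T)$ joins NW to NE and SW to SE, and the closure $D(T)$ joins NW to SW and NE to SE.
Both are connected alternating diagrams.
The graph of $N(T+U)$ is a $2$-sum of non-separable graphs, so it is non-separable. Hence
\begin{equation}\label{prime}
N(T+U)\ \text{is a reduced prime alternating diagram.}
\end{equation}

Let $N_T(z)$ and $D_T(z)$ be the Conway polynomials of the two closures.
They are non-zero and have opposite parity.
Suppose a link diagram $L$ contains $T$, and let $L_0$ and $L_\infty$ be obtained by replacing $T$ with two horizontal and two vertical arcs, respectively.
The skein relation gives Conway's formula \cite{Co}
\begin{equation}\label{skein}
\nabla_L=D_T\nabla_{L_0}+N_T\nabla_{L_\infty}.
\end{equation}
Therefore
\begin{equation}\label{ND}
\begin{aligned}
N_{T+U}&=N_TD_U+D_TN_U,& D_{T+U}&=D_TD_U,\\
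N_{T^*}(z)&=D_T(-z),& D_{T^*}(z)&=N_T(-z).
\end{aligned}
\end{equation}
The \emph{fraction} $\rho_T=N_T/(zD_T)$ is a rational function of $x$.
Since $N_H=z$ and $D_H=1$, we have
\begin{equation}\label{rho}
\rho_H=1,\qquad \rho_{T+U}=\rho_T+\rho_U,\qquad \rho_{T^*}=\frac1{x\rho_T}.
\end{equation}

\begin{dfn}
A tangle $T$ is \emph{horizontal} if $D(T)$ is a knot, and \emph{vertical} if $N(T)$ is a knot.
For horizontal $T$ we define $d_T\in\ZZ[x]$ by $d_T(-z^2)=D_T(z)$; then $d_T(0)=1$ and $d_T\rho_T\in\ZZ[x]$.
We call $T$ \emph{monic} if it is horizontal, $d_T$ has leading coefficient $\pm1$, and $\rho_T\to0$ as $x\to\infty$.
\end{dfn}

By \eqref{ND}, sums of horizontal tangles are horizontal, and sums of monic tangles are monic.
The sum of a vertical and a horizontal tangle is vertical, and duality exchanges horizontal and vertical tangles.

\subsection{Special diagrams}

Let $G$ be a connected loopless plane digraph whose edges point alternately in and out around each vertex, so that the boundary of every face is coherently directed.
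Orient the medial diagram along the faces.
Then the unshaded regions are the Seifert discs, and all crossings are positive, as they are in $H$.
Let $\cL$ be the Laplacian of $G$, that is,
\[
(\cL h)(u)=\sum_{u\to v}\bigl(h(u)-h(v)\bigr),
\]
and let $\cL_0$ be obtained by deleting the row and column of one vertex.
In the basis given by the boundaries of the remaining shaded regions, the Seifert matrix is $\cL_0$, up to sign and transposition (see \cite[Chapter 13]{BZ}, and compare \cite{MS}).
Thus
\begin{equation}\label{laplace}
\nabla=\det\bigl(s\cL_0-s^{-1}\cL_0^T\bigr),
\end{equation}
where the sign convention is fixed by the positive Hopf link.

A network directed in this way gives a tangle with positive crossings, after reversing all directions if necessary.
For $i,j\ge1$, let $O_{i,j}$ be the tangle given by a directed cycle of length $i+j$ which the poles divide into paths of lengths $i$ and $j$.
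Then $N(O_{i,j})$ is the torus link $T(2,i+j)$, and $D(O_{i,j})=T(2,i)\,\#\,T(2,j)$.
Define
\[
F^{\pm}_0=0,\qquad F_1^{\pm}=1,\qquad F^{\pm}_{k+1}=zF^{\pm}_k\pm F^{\pm}_{k-1}.
\]
Since $\nabla_{T(2,k)}=F_k^+$, we have
\begin{equation}\label{O}
N_{O_{i,j}}=F^+_{i+j},\qquad D_{O_{i,j}}=F_i^+F_j^+ .
\end{equation}

We will use three vertical tangles $J$, together with the polynomials $c_J=x\rho_J$:
\[
J_0=H^*,\quad c_{J_0}=1;\qquad J_1=H+H^*,\quad c_{J_1}=1+x;\qquad J_2=O_{1,2},\quad c_{J_2}=x-1 .
\]
Each has $D_J=\pm z$, so \eqref{ND} and \eqref{rho} give the following.

\begin{lemm}\label{J}
Let $J\in\{J_0,J_1,J_2\}$ and let $T$ be horizontal. Then $T'=(J+T)^*$ is horizontal, and
\[
N_{J+T}=d_{T'}=\pm d_T\,(c_J+x\rho_T),\qquad \rho_{T'}=\frac1{c_J+x\rho_T}.
\]
If $T$ is monic, so is $(J_1+T)^*$. The tangle $J_1^*$ is monic, with $d_{J_1^*}=1+x$ and fraction $1/(1+x)$. \qed
\end{lemm}

\section{Stable tangles}

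\subsection{Four classes of tangles}

Let $\Omega=\{re^{i\theta}\mid r>0,\ -\pi<\theta\le0\}$. We consider the following classes.
\begin{itemize}
\item $\cA$ consists of all tangles.
\item $\cR$ is the smallest class that contains $H$ and is closed under sums and duals.
\item $\cC$ consists of the tangles all of whose crossings are negative.
\item $\cB$ consists of the tangles $T$ such that $N_TD_T\ne0$ and $\rho_T(x)\in\Omega$ whenever $\im x>0$.
\end{itemize}
For a class $\cT$ we put $\cT^*=\{T^*\mid T\in\cT\}$. Clearly $\cA^*=\cA$ and $\cR^*=\cR$.

\begin{lemm}\label{classes}
(1) For each of the four classes $\cT$, both $\cT$ and $\cT^*$ are closed under sums. Further, $\cR\subset\cB\cap\cB^*$.

(2) The link $N(T)$ is real stable and arborescent if $T\in\cR$, special alternating and $c$-stable if $T\in\cC$, and bi-stable if $T\in\cB$.
\end{lemm}

\begin{proof}
For $\cA$ there is nothing to prove, and for $\cC$ we use Theorem \ref{known}\,(4). For the other two classes, note that
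\begin{equation}\label{Nsum}
N_{T+U}=zD_TD_U(\rho_T+\rho_U).
\end{equation}

The set $\Omega$ is closed under addition and does not contain $0$, so $\cB$ is closed under sums.
By \eqref{rho}, $T\in\cB^*$ if and only if, whenever $\im x>0$, we have $N_TD_T\ne0$ and the complex conjugate of $x\rho_T(x)$ lies in $\Omega$.
So $\cB^*$ is also closed under sums.
If $T\in\cB$, every zero of $N_T$ has $x$ real, and $N(T)$ is bi-stable by \eqref{ranges}.

For $x\notin(-\infty,0]$, put $\Omega_x=\{a+b/x\mid a,b\ge0,\ a+b>0\}$.
This sector contains $1$ but not $0$, and it is preserved by addition and by $w\mapsto1/(xw)$.
By induction, every $T\in\cR$ satisfies $N_TD_T\ne0$ and $\rho_T(x)\in\Omega_x$ for all such $x$.
Hence $N(T)$ is real stable, and it is arborescent by construction.
Since $\Omega_x\subset\Omega$ for $\im x>0$, we get $\cR\subset\cB$, and then $\cR=\cR^*\subset\cB^*$.
\end{proof}

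\subsection{Two series of tangles}

The first lemma supplies enough fractions with a common denominator.

\begin{lemm}\label{span}
Let $\cT$ be $\cR$ or $\cC$, and let $n\ge1$.
There are a polynomial $P_n\in\ZZ[x]$ of degree $n$ and monic tangles $T_1,\dots,T_n\in\cT$, all with $d_{T_i}=P_n$, such that the polynomials $P_n\rho_{T_i}$ generate the additive group of integer polynomials in $x$ of degree less than $n$.
If $\cT=\cR$, the leading coefficient of $P_n$ is $1$.
\end{lemm}

\begin{proof}
For $1\le i\le n$, put $j=2n+1-i$. We first find $T_i\in\cT$ with
\begin{equation}\label{Ti}
D_{T_i}=\pm F_{2n+1},\qquad N_{T_i}=\pm F_iF_j,
\end{equation}
where $F=F^+$ for $\cC$ and $F=F^-$ for $\cR$.

For $\cC$, take $T_i=O_{i,j}^*$ and use \eqref{O}.
For $\cR$, define $E_1=H$ and $E_{k+1}=H+E_k^*$.
By induction, $D_{E_k}=\pm F_k$ and $z\rho_{E_k}=F_{k+1}/F_k$.
So the tangle $U=E_i+E_{j-1}^*$ has $D_U=\pm F_iF_j$ and
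\[
z\rho_U=\frac{F_{i+1}}{F_i}-\frac{F_{j-1}}{F_j}=\frac{F_{i+j}}{F_iF_j}.
\]
Take $T_i=U^*$.

The polynomial $F_k$ has degree $k-1$ and leading coefficient $1$, and $F_{2n+1}(0)=\pm1$.
So $T_i$ is monic, and $P_n=d_{T_i}$ is independent of $i$.
For $\cR$ we have $P_n=(-1)^nF^-_{2n+1}=x^n+\cdots$.

Finally, the recurrence gives
\[
F_iF_j-F_{i-1}F_{j+1}=\pm F_{j-i+1}=\pm F_{2n+2-2i}.
\]
Since $F_0=0$, the $n$ products $F_iF_j$ generate the same group as $F_2,F_4,\dots,F_{2n}$.
This is the group of odd integer polynomials in $z$ of degree less than $2n$. Dividing by $z$ completes the proof.
\end{proof}

The second lemma will deal with the zeros on the unit circle.

\begin{lemm}\label{Q}
For $n\ge1$, the tangle $Q_n=O^*_{2n-1,2}$ is monic and belongs to $\cC\cap\cB$.
If $0<\eta<4$ and $d_{Q_n}(\eta)\ne0$ for all $n$, then the numbers $\rho_{Q_n}(\eta)$ take both signs.
\end{lemm}

\begin{proof}
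Put $p_n=(-1)^nF^+_{2n+1}$. Then
\[
p_0=1,\qquad p_1=x-1,\qquad p_{n+1}=(x-2)p_n-p_{n-1}.
\]
By \eqref{O}, $Q_n$ is monic, with $d_{Q_n}=\pm p_n$ and $\rho_{Q_n}=p_{n-1}/p_n$.
If $\im x>0$, the recurrence shows inductively that $p_n\neq0$ and $\im(p_n/p_{n-1})>0$. Thus $Q_n\in\cB$.

Write $\eta=4\cos^2\theta$ with $0<\theta<\pi/2$, and put $\theta'=\pi/2-\theta$. Then
\[
p_n(\eta)\sin\theta=\sin(2n+1)\theta=(-1)^n\cos(2n+1)\theta' .
\]
As $0<2\theta,2\theta'<\pi$, each of the sequences $\sin(2n+1)\theta$ and $\cos(2n+1)\theta'$ changes sign.
A sign change of the first gives a negative value of $p_{n-1}(\eta)/p_n(\eta)$, and one of the second gives a positive value.
\end{proof}

\section{Ladder tangles}

Let $Y$ be a monic tangle and let $m\ge3$ be odd. Take a directed cycle
\[
u_0\to u_1\to\cdots\to u_{m-1}\to u_m=v_m\to v_{m-1}\to\cdots\to v_1\to v_0=u_0
\]
with poles $u_0$ and $u_m$.
Inside the cycle, join $u_i$ to $v_i$ by two oppositely directed edges for $1\le i\le m-1$, in such a way that all faces are coherently directed.
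The resulting tangle contains $m-1$ clasps, which we call \emph{rungs}.
Replace each rung by $Y$, reversing all orientations in $Y$ if necessary.
In terms of networks, each double edge is replaced by the network of $Y$, with poles at $u_i$ and $v_i$.
The result is a tangle $\Lambda_m(Y)$, the \emph{ladder}. We put
\[
W_m(Y)=\bigl(H+\Lambda_m(Y)^*\bigr)^* .
\]

\begin{prop}\label{ladder}
The tangle $W_m(Y)$ is monic.
Suppose that $\eta\in\CC\setminus\{0\}$, that $y_0=\rho_Y(\eta)$ is finite and non-zero, and that $\eta(1+y_0)-2\notin[-2,2]$.
Then, as $m\to\infty$ through odd integers,
\[
m\,\rho_{W_m(Y)}(\eta)\longrightarrow 1+\frac{\eta-4}{\eta\,y_0}.
\]
\end{prop}

\begin{proof}
Write $\Lambda=\Lambda_m(Y)$, $W=W_m(Y)$ and $\phi=z\rho_Y=N_Y/D_Y$.

\emph{Step 1: a determinant formula.}
Let $\cL$ be the Laplacian of the directed cycle of length $2m$, and let $\epsilon_i$ be the column vector with entries $1$ at $u_i$, $-1$ at $v_i$, and $0$ elsewhere. Put
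\[
M=s\cL-s^{-1}\cL^T+\phi\sum_{i=1}^{m-1}\epsilon_i\epsilon_i^T .
\]
Let $M'$ be obtained from $M$ by deleting the row and column of $u_m$, and $M''$ by deleting those of both poles. We claim that
\begin{equation}\label{detform}
N_\Lambda=D_Y^{m-1}\det M',\qquad D_\Lambda=D_Y^{m-1}\det M''.
\end{equation}
To see this, allow a different tangle $Y_i$ at each rung, and replace $\phi$ by $\phi_i=z\rho_{Y_i}$ in the $i$th term of $M$.
By \eqref{skein}, the Conway polynomial of either closure, divided by $\prod D_{Y_i}$, is a function of $\phi_1,\dots,\phi_{m-1}$ that is affine in each variable.
So are the two determinants, because $\epsilon_i\epsilon_i^T$ has rank one.
If $Y_i=k_iH$, then $D_{Y_i}=1$ and $\phi_i=k_iz$, and the rung adds $k_i\epsilon_i\epsilon_i^T$ to the Laplacian.
In this case \eqref{laplace} shows that the functions agree; for $D(\Lambda)$, the poles are identified and their common vertex is deleted.
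Since the $k_i\geq1$ are arbitrary, the functions agree identically. This proves \eqref{detform}.

\emph{Step 2: $W$ is monic.}
At $s=1$ we have $\phi=0$ and $D_Y=1$, so $D_\Lambda(0)=D_{O_{m,m}}(0)=F_m^+(0)^2=1$. Hence $\Lambda$ is horizontal.
As $s\to\infty$ we have $\phi\to0$, because $Y$ is monic.
The two minors of $\cL$ corresponding to $M'$ and $M''$ equal $1$, so $\det M'\sim s^{2m-1}$ and $\det M''\sim s^{2m-2}$.
Thus $N_\Lambda$ has leading coefficient $\pm1$, and $\deg N_\Lambda=\deg D_\Lambda+1$.
By \eqref{ND},
\begin{equation}\label{W}
N_W=N_\Lambda,\qquad D_W=D_\Lambda-zN_\Lambda,\qquad \frac1{\rho_W}=x+\frac1{\rho_\Lambda},
\end{equation}
and so $W$ is monic.

\emph{Step 3: the fraction of the ladder.}
Over the field $\QQ(s)$, let $h$ be the function on the vertices with $h(u_0)=1$, $h(u_m)=0$, and $Mh=0$ at all other vertices.
By Cramer's rule and \eqref{detform},
\[
I:=(Mh)(u_0)=\frac{\det M'}{\det M''}=z\rho_\Lambda .
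\]
Put $a_i=\frac12(h(u_i)+h(v_i))$ and $b_i=\frac12(h(u_i)-h(v_i))$, so that $a_0=1$ and $a_m=b_0=b_m=0$.
Put also $y=s+s^{-1}$, so that $y^2=z^2+4=4-x$.
For $1\le i\le m-1$, the equations at $u_i$ and $v_i$ are
\begin{align*}
z\,h(u_i)-s\,h(u_{i+1})+s^{-1}h(u_{i-1})+2\phi b_i&=0,\\
z\,h(v_i)-s\,h(v_{i-1})+s^{-1}h(v_{i+1})-2\phi b_i&=0.
\end{align*}
Their sum and difference are
\begin{align}
z(2a_i-a_{i-1}-a_{i+1})-y(b_{i+1}-b_{i-1})&=0,\label{e1}\\
z(2b_i-b_{i-1}-b_{i+1})+y(a_{i-1}-a_{i+1})+4\phi b_i&=0.\label{e2}
\end{align}
By \eqref{e1}, the quantity $z(a_i-a_{i+1})-y(b_i+b_{i+1})$ is independent of $i$. For $i=0$ it equals $(Mh)(u_0)$. Hence
\begin{equation}\label{e3}
z(a_i-a_{i+1})=I+y(b_i+b_{i+1}),\qquad 0\le i\le m-1 .
\end{equation}
Multiply \eqref{e2} by $z$ and eliminate the $a_i$ by \eqref{e3}. We obtain
\[
\tau b_i-b_{i-1}-b_{i+1}=\tfrac12yI,\qquad\text{where }\ \tau=x(1+\rho_Y)-2 .
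\]
Thus $b_i=\frac12yIe_i$, where $(e_i)$ is the solution of $\tau e_i-e_{i-1}-e_{i+1}=1$ with $e_0=e_m=0$.
The $e_i$ are rational functions of $\tau$ with poles only in $(-2,2)$. Explicitly, if $\tau=\lambda+\lambda^{-1}$, then
\begin{equation}\label{ei}
e_i=\frac1{\tau-2}\left(1-\frac{\lambda^i+\lambda^{m-i}}{1+\lambda^m}\right).
\end{equation}
Summing \eqref{e3} over $i$ gives $z=mI+y^2I\sum e_i$. Therefore, as rational functions of $x$,
\begin{equation}\label{rhoL}
\frac1{\rho_\Lambda}=m+(4-x)\sum_{i=1}^{m-1}e_i .
\end{equation}

\emph{Step 4: the limit.}
At $x=\eta$ we have $\tau\notin[-2,2]$, so we may take $|\lambda|<1$.
By \eqref{ei}, $\frac1m\sum e_i\to1/(\tau-2)$. Then \eqref{W} and \eqref{rhoL} give
\[
\frac1{m\rho_W(\eta)}\longrightarrow1+\frac{4-\eta}{\tau-2}=\frac{\eta y_0}{\eta y_0+\eta-4}.
\]
The limit is finite and non-zero, and the proposition follows.
\end{proof}

\section{Fractions at an algebraic number}

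\subsection{Systems of tangles}

To treat all parts of Theorem \ref{main} at once, we make the following definition.

\begin{dfn}
A \emph{system} consists of a class $\cT$, two sets of tangles $\cS,\cS'$ and two vertical tangles $J,J'$, of one of the following kinds.
\begin{enumerate}
\item[(I)] $\cT$ is $\cA$, $\cR$, $\cB$ or $\cC$, and $\cS$ and $\cS'$ are the sets of horizontal tangles in $\cT$ and $\cT^*$. Here $J=J_0$. We take $J'=J_2$ if $\cT=\cC$, and $J'=J_0$ otherwise.
\item[(II)] $\cT$ is $\cA$, $\cR$ or $\cB$, and $\cS$ and $\cS'$ are the sets of monic tangles in $\cT$ and $\cT^*$. Here $J=J'=J_1$.
\end{enumerate}
\end{dfn}

In every case $J\in\cT$ and $J'\in\cT^*$.
By Lemmas \ref{J} and \ref{classes}, the sets $\cS$ and $\cS'$ are closed under sums, and
\begin{equation}\label{swap}
T\in\cS\ \Longrightarrow\ (J+T)^*\in\cS',\qquad T'\in\cS'\ \Longrightarrow\ (J'+T')^*\in\cS .
\end{equation}
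Moreover, $\cS$ contains the tangles of Lemma \ref{span}: those for $\cC$ if $\cT=\cC$, and those for $\cR$ otherwise.
To each class we attach a set of values of $x$:
\[
X_\cR=(-\infty,0),\quad X_\cC=(0,4),\quad X_\cB=X_\cR\cup X_\cC,\quad X_\cA=X_\cB\cup(\CC\setminus\RR).
\]

In the rest of this section we fix a system and an algebraic number $\xi$ whose conjugates all lie in $X_\cT$. We assume that
\begin{equation}\label{hyp}
d_T(\xi)\neq0\quad\text{for all }T\in\cS .
\end{equation}
Then the same holds for all $T'\in\cS'$.
Indeed, $U=(J'+2T')^*$ lies in $\cS$, and $d_{T'}$ divides $d_U$ by Lemma \ref{J}.
It also holds at every conjugate of $\xi$. Hence
\[
S=\{\rho_T(\xi)\mid T\in\cS\},\qquad S'=\{\rho_{T'}(\xi)\mid T'\in\cS'\}
\]
are well defined additive subsemigroups of $\QQ(\xi)$. Our aim is the following.

\begin{prop}\label{group}
Under the assumption \eqref{hyp}, $S$ is a group.
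\end{prop}

\subsection{A single conjugate}

For a conjugate $\eta$ of $\xi$, let $V_\eta=\RR$ if $\eta$ is real and $V_\eta=\CC$ otherwise.

\begin{lemm}\label{local}
The closed convex cone generated by $\{\rho_T(\eta)\mid T\in\cS\}$ is the whole of $V_\eta$.
\end{lemm}

\begin{proof}
\emph{Case 1. $\eta<0$.}
Then $\cT\ne\cC$, so $\cS$ contains all monic tangles of $\cR$.
The fractions of $J_1^*$ and $(J_1+nJ_1^*)^*$ at $\eta$ are
\[
\frac1{1+\eta}\qquad\text{and}\qquad\Bigl(1+\eta+\frac{n\eta}{1+\eta}\Bigr)^{-1}.
\]
For large $n$ they have opposite signs.

\emph{Case 2. $0<\eta<4$.}
Then $\cT\ne\cR$, so $\cS$ contains the tangles $Q_n$. Apply Lemma \ref{Q}.

\emph{Case 3. $\eta\notin\RR$.}
Then $\cT=\cA$, so $\cS$ contains all monic tangles.
Let $\Gamma_0\subset\CC$ be the closed convex cone generated by their fractions at $\eta$. It contains $1/(1+\eta)\ne0$.

Let $T$ be monic with $r=\rho_T(\eta)\ne0$. The tangle $Y_n=(J_1+nT)^*$ is monic, and
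\[
\rho_{Y_n}(\eta)=\frac1{1+\eta+n\eta r}\longrightarrow0\qquad(n\to\infty).
\]
Since $\eta-2$ is not real, Proposition \ref{ladder} applies to $Y_n$ for large $n$. It shows that
\[
1+\frac{(\eta-4)(1+\eta+n\eta r)}{\eta}\in\Gamma_0 .
\]
Dividing by $n$ and letting $n\to\infty$, we obtain $(\eta-4)r\in\Gamma_0$.
So $\Gamma_0$ is preserved by multiplication by the non-real number $\eta-4$.
For $0\neq w\in\Gamma_0$, the sectors between consecutive terms of $w,(\eta-4)w,(\eta-4)^2w,\dots$ have a fixed angle in $(0,\pi)$. They lie in $\Gamma_0$ and cover $\CC$.
\end{proof}

\subsection{All conjugates together}

\begin{proof}[Proof of Proposition \ref{group}]
Consider the real algebra $V=\QQ(\xi)\otimes_\QQ\RR=\bigoplus_\eta V_\eta$, where $\eta$ runs over the conjugates of $\xi$ up to complex conjugation.
The $\eta$-component of $\rho_T(\xi)$ is $\rho_T(\eta)$.
Let $\Gamma$ and $\Gamma'$ be the closed convex cones in $V$ generated by $S$ and $S'$.

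First we show that
\begin{equation}\label{inv}
\text{the map $w\mapsto 1/(\xi w)$ exchanges the invertible elements of $\Gamma$ and $\Gamma'$.}
\end{equation}
If $0\ne r\in S$, then $1/(c_J(\xi)+n\xi r)\in S'$ for all $n\ge1$, by \eqref{swap} and Lemma \ref{J}.
Multiplying by $n$ and letting $n\to\infty$, we get $1/(\xi r)\in\Gamma'$.
As $S$ is a semigroup, each element of $\Gamma$ is a limit of positive multiples of elements of $S$.
By continuity, invertible elements of $\Gamma$ are sent into $\Gamma'$.
The other direction is the same, with $J'$ in place of $J$.

Next we show that $\Gamma=V$.
By Lemma \ref{span} with $n=[\QQ(\xi):\QQ]$, the set $S$ spans $\QQ(\xi)$ over $\QQ$. So $\Gamma$ has non-empty interior.
Fix $\eta$. The projection of this interior to $V_\eta$ is convex, and it is dense by Lemma \ref{local}. Hence it is all of $V_\eta$.
So $\Gamma$ has an interior point $w$ whose $\eta$-component is $0$.
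After a small perturbation, all its other components are non-zero.
Let $0\ne a\in V_\eta\subset V$.
For small $\varepsilon>0$, the element $w+\varepsilon a$ lies in $\Gamma$ and is invertible, so
\[
\frac{\varepsilon}{\xi(w+\varepsilon a)}\in\Gamma'
\]
by \eqref{inv}.
As $\varepsilon\to0$, this tends to the element with $\eta$-component $1/(\eta a)$ and all other components $0$.
Therefore $V_\eta\subset\Gamma'$.
This holds for every $\eta$, so $\Gamma'=V$, and then $\Gamma=V$ by \eqref{inv}.

A dense convex subset of $V$ is all of $V$. So every element of $V$ is a non-negative linear combination of elements of $S$.
Let $0\ne r\in S$.
By Carath\'eodory's theorem, $-r=\sum\lambda_ir_i$ with $\lambda_i>0$ and linearly independent $r_i\in S$.
Since $r$ and the $r_i$ lie in $\QQ(\xi)$, the $\lambda_i$ are rational.
Clearing denominators, we find $-kr\in S$ for some integer $k\ge1$.
Then $-r=-kr+(k-1)r\in S$. As $S$ has a non-zero element, it is a group.
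\end{proof}

\section{Construction of knots and links with prescribed zeros}

\subsection{Knots}

\begin{prop}\label{zero}
Fix a system, and let $\xi$ be an algebraic number whose conjugates all lie in $X_\cT$.
Suppose that $1/\xi$ is an algebraic integer.
For a system of kind {\rm(II)}, suppose also that $\xi$ is an algebraic integer.
Then $d_T(\xi)=0$ for some $T\in\cS$.
\end{prop}

\begin{proof}
Suppose not, so that \eqref{hyp} holds.
Let $\mu\in\ZZ[x]$ be the irreducible polynomial of $\xi$, of degree $k$.
Since $1/\xi$ is an algebraic integer, we may assume that $\mu(0)=1$.
Let $P_n$ be as in Lemma \ref{span}, and recall that $P_n(0)=1$.

For kind (I), take $n=k$ and $g=(\mu-P_n)/x$.
For kind (II), take $n=2k-1$ and $g=(\mu^2-(1+x)P_n)/x$; here $\mu^2$ and $(1+x)P_n$ both have degree $n+1$, leading coefficient $1$ and constant term $1$.
In either case $g$ is an integer polynomial of degree less than $n$, and
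\[
c_J(\xi)P_n(\xi)+\xi g(\xi)=0 .
\]
By \eqref{hyp}, $P_n(\xi)\neq0$.
By Lemma \ref{span} and Proposition \ref{group}, there is $T\in\cS$ with $\rho_T(\xi)=g(\xi)/P_n(\xi)$.
Then $c_J(\xi)+\xi\rho_T(\xi)=0$.
So $T'=(J+T)^*\in\cS'$ has $d_{T'}(\xi)=0$ by Lemma \ref{J}.
We saw after \eqref{hyp} that this is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The conditions are necessary by Theorem \ref{known}\,(1) and the equality $\Delta_K(1)=\pm1$.

Conversely, suppose they hold.
Take $\cT=\cR$, $\cC$ or $\cB$ to prove (1), (2) or (3), respectively, and $\cT=\cA$ if no stability is required.
Use the system of kind (II) if a fibred knot is required, and that of kind (I) otherwise.

Write $f=f_1\cdots f_r$ with $f_i$ irreducible in $\ZZ[t]$; repetitions are allowed.
Each $f_i$ satisfies $f_i(1)=\pm1$, so it is primitive and non-constant.
Let $\alpha_i$ be a zero of $f_i$, and put $\xi_i=2-\alpha_i-\alpha_i^{-1}$.
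By \eqref{ranges}, all conjugates of $\xi_i$ lie in $X_\cT$.
The number $\beta_i=1/(\alpha_i-1)$ is an algebraic integer, since $f_i(1)=\pm1$. Hence so is
\[
\frac1{\xi_i}=-\frac{\alpha_i}{(\alpha_i-1)^2}=-\beta_i-\beta_i^2 .
\]
Under the hypothesis of (4), $\alpha_i$ is a unit, so $\xi_i$ is an algebraic integer too.

By Proposition \ref{zero}, there is $T_i\in\cS$ with $d_{T_i}(\xi_i)=0$.
By Gauss's lemma, $f_i$ divides the Alexander polynomial of $D(T_i)$.
Put $T=T_1+\cdots+T_r\in\cS$. Then $f$ divides the Alexander polynomial of $D(T)$.
For $m\ge3$, define
\[
K_m=N(J+mT).
\]
This is an alternating knot, and $J+mT\in\cT$. So $K_m$ has the required stability by Lemma \ref{classes}\,(2).
By Lemma \ref{J},
\[
\nabla_{K_m}=\pm d_T^{\,m-1}\,\bigl(c_Jd_T+mx\,d_T\rho_T\bigr),
\]
and therefore $f^{m-1}$ divides $\Delta_{K_m}$.
In particular, there are infinitely many distinct knots $K_m$.
Each $\Delta_{K_m}$ has a multiple zero, whereas the zeros for a torus knot are simple.
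So $K_m$ is hyperbolic, by \eqref{prime} and Theorem \ref{known}\,(3).
Finally, for a system of kind (II), the tangle $(J+mT)^*$ is monic.
Then $\nabla_{K_m}$ has leading coefficient $\pm1$, and $K_m$ is fibred by Theorem \ref{known}\,(2).
\end{proof}

Corollary \ref{numbers} follows, since the irreducible polynomial $f\in\ZZ[t]$ of an algebraic number $\alpha\neq1$ satisfies $f(1)=\pm1$ exactly when $1/(\alpha-1)$ is an algebraic integer.

\subsection{Links}

Proposition \ref{group} needs no integrality assumption, and this gives the result for links.

\begin{thm}\label{links}
Let $f\in\ZZ[t]$ with $f(0)\ne0$.
Then $f$ divides the Alexander polynomial of a non-split alternating link if and only if $f$ has no negative real zero.
If, in addition, $f$ is real stable, $c$-stable or bi-stable, the link can be chosen with the same stability.
\end{thm}

\begin{proof}
Necessity is Theorem \ref{known}\,(1).
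For the converse, we may take connected sums and assume that $f$ is irreducible.
Constants and $t-1$ are realized by the links $N(kH)$, which have Conway polynomial $kz$ and all three stabilities.

Otherwise, let $\alpha$ be a zero of $f$ and put $\xi=2-\alpha-\alpha^{-1}$.
Choose $\cT$ as in the previous proof, and use the system of kind (I).
If $d_T(\xi)=0$ for some $T\in\cS$, put $U=T$.
If not, Proposition \ref{group} gives $T,U\in\cS$ with $\rho_T(\xi)+\rho_U(\xi)=0$.
In both cases $N_{T+U}$ vanishes at $x=\xi$, by \eqref{ND} and \eqref{Nsum}.
So $N(T+U)$ is the required link.
\end{proof}

\section{Distribution of the zeros}

\subsection{Density}

If $q\in\ZZ[t]$ is monic and $q(0)=q(1)=0$, then $f=1+q^{2n}$ is monic, has no real zero, and satisfies $f(0)=f(1)=1$.
By Theorem \ref{main}\,(4), each zero of $f$ is a zero of the Alexander polynomial of a fibred hyperbolic alternating knot.

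\begin{proof}[Proof of Corollary \ref{dense}]
Let $B\subset\CC$ be an open disc.
It contains an algebraic integer $\gamma$, for instance one in $\ZZ[\sqrt2,i]$. Let $g$ be the minimal polynomial of $\gamma$.
Choose $p\in B$ with $p(p-1)g(p)\ne0$, and an integer $k$ so large that
\[
q(t)=t(t-1)(t+k)g(t)
\]
satisfies $|q(p)|>1$.
The set $q(B)$ is open and connected, and it contains $q(\gamma)=0$ and $q(p)$.
So it contains an arc of the unit circle, and hence a solution of $\zeta^{2n}=-1$ for some $n$.
Therefore $1+q^{2n}$ has a zero in $B$.
\end{proof}

\subsection{Examples and questions}

\begin{ex}
Let $k\ge2$ and $q=t(t-1)(t+k)$.
On the circle $|t+k|=1$ we have $|q|\ge2$.
By Rouch\'e's theorem, $1+q^2$ has a zero inside this circle.
So some fibred hyperbolic alternating knot has a zero within distance $1$ of $-k$.
\end{ex}

\begin{ex}
Lehmer's polynomial $t^{10}+t^9-t^7-t^6-t^5-t^4-t^3+t+1$ is bi-stable, takes the value $-1$ at $t=1$, and its two real zeros are positive.
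Hence it divides the Alexander polynomial of a fibred bi-stable hyperbolic alternating knot.
\end{ex}

\begin{ex}
Divisibility cannot be replaced by equality in Theorem \ref{main}, even for reciprocal polynomials.
For $k\ge4$, the polynomial
\[
f=t^4-(k+4)t^3+(2k+7)t^2-(k+4)t+1
\]
corresponds to the Conway polynomial $1-kz^2+z^4$, so it is real stable with positive zeros.
By Jong's inequalities (see \cite[Appendix B]{HM}), an alternating knot with polynomial $at^4-bt^3+\cdots$, $a>0$, has $b\le6a+1$.
So $f$ is not the Alexander polynomial of an alternating knot.
Nevertheless it divides that of a fibred real stable alternating knot.
\end{ex}

Theorem \ref{main} does not combine (2) with (4), and its proof gives no bound on the genus. We leave the following questions open.

\begin{qu}
Which cyclotomic polynomials divide the Alexander polynomial of a fibred $c$-stable alternating knot?
\end{qu}

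\begin{qu}
How fast does the least genus of an alternating knot with a zero of real part at most $-k$ grow with $k$?
\end{qu}

\end{document}
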